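\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Absorption and explosion of branching processes with catastrophes]
{Absorption and explosion of nonlinear branching processes with catastrophes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Marguet and Smadi gave criteria for the absorption and the explosion of a continuous-state nonlinear branching process with state-dependent catastrophes. We derive these criteria, and their almost sure versions, from It\^o's formula applied to a few explicit functions. The main ones are concave functions of a power of the population size. We also show that the accompanying ergodic statement is false without further hypotheses, and we prove a corrected version.
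\end{abstract}

\section{Introduction}

We consider the population processes introduced by Marguet and Smadi \cite{MS}. Such a process is driven by a drift, a Brownian term and upward jumps. At a rate depending on its size, it also suffers catastrophes, which multiply it by a random factor in $[0,1]$. The main results of \cite{MS} give conditions under which the process can or cannot reach $0$ (Theorem 3.3) or $\infty$ (Theorem 4.1) in finite time, and conditions under which it does so almost surely (Theorem 6.2, second and third points). We give a short proof of all these results, under their original hypotheses. The first point of \cite[Theorem 6.2]{MS}, on convergence in law, is false as stated. We give counterexamples, and prove convergence under stronger hypotheses.

The proofs in \cite{MS} adapt the method of Li, Yang and Zhou \cite{LYZ}, who treated the model without catastrophes. An exponential martingale is used to estimate the passages through an infinite sequence of levels, and the estimates are combined by the Borel--Cantelli lemma or in an infinite product. A coupling and inequalities between Laplace transforms then deal with the jumps across levels. We need none of these steps. The hypotheses are upper bounds on $\G V$, where $\G$ is the generator and $V(x)=x^{1-a}$. For concave $\varphi$, we have $\G(\varphi\circ V)\le\varphi'(V)\G V$, whatever the jumps. A suitable $\varphi$ therefore turns each hypothesis into $\G F\le C$ or $\G F\le-1$, and one application of optional stopping concludes.

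The ingredients have a long history. The use of Lyapunov functions for such questions goes back to Khasminskii \cite{Kh}; see also \cite{MT}. The transform $\int^V dv/K(v)$ of a function satisfying $\G V\le\pm K(V)$ is the stochastic form of Osgood's test. It is used by Menshikov and Petritis \cite{MP} for Markov chains, by Dong \cite{Dong} for the non-explosion of equations with jumps, and by Yu, Yin and Khoo \cite{YYK} for the absorption of diffusions. For nonlinear branching processes, Lyapunov criteria were developed in \cite{LYZ,RXYZ}. The closest works are those of Ma, Yang and Zhou \cite{MYZ} and of Ma and Zhou \cite{MZ}. The first excludes absorption and explosion by means of logarithms, in the absence of catastrophes. The second studies explosion in a L\'evy environment, with an iterated logarithm and the exponential of a power as test functions. Both rest on term-by-term estimates of the generator, and neither contains the theorems of \cite{MS}. Our contribution is a choice of test functions to which the hypotheses of \cite{MS} apply as they stand, at both boundaries.

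Section \ref{sec:model} recalls the model. The results on absorption, explosion and long time behaviour are stated in Sections \ref{sec:abs}, \ref{sec:expl} and \ref{sec:long}, and proved in Section \ref{sec:proofs}. The corrected ergodic statement, which is not used elsewhere, is proved in the appendix.

Throughout, $(\mathcal F_t)$ is a filtration satisfying the usual conditions, and $\P_x$, $\E_x$ refer to the process started at $x$. The letter $C$ denotes a finite constant which may change from line to line. Results of \cite{MS} are numbered as in the arXiv version.

\section{The population process}\label{sec:model}

Let $B$ be a Brownian motion, and let $Q$ and $N$ be Poisson measures with intensities $ds\,du\,\pi(dz)$ and $ds\,du\,\kappa(d\theta)$, all three independent. Here $\pi$ is a measure on $(0,\infty)$, and $\kappa$ is the law of a random variable $\Theta\in[0,1]$. Writing $\widetilde Q$ for the compensated measure, we consider the equation
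\begin{multline}\label{sde}
X_t=X_0+\int_0^tg(X_s)\,ds+\int_0^t\sqrt{2\sigma^2(X_s)}\,dB_s+\int_0^t\!\int_0^{p(X_{s-})}\!\!\int_0^\infty z\,\widetilde Q(ds,du,dz)\\
+\int_0^t\!\int_0^{r(X_{s-})}\!\!\int_{[0,1]}(\theta-1)X_{s-}\,N(ds,du,d\theta).
\end{multline}
The following assumption, taken from \cite{MS}, is in force in the whole paper.

\begin{ass}\label{ass}
The functions $g:\R_+\to\R$ and $\sigma,p,r:\R_+\to\R_+$ satisfy $g(0)=\sigma(0)=p(0)=0$, and:
\begin{itemize}
\item[-] $p$ and $r$ are locally Lipschitz, $p$ is non-decreasing, and $\sigma$ is locally $1/2$-H\"older;
\item[-] on each compact set, $g$ has a modulus of continuity $C\phi$, where $\phi(u)=u(1-\ln u)$ for $u\le1$ and $\phi(u)=1$ for $u>1$;
\item[-] $\int(z\wedge z^2)\,\pi(dz)<\infty$.
\end{itemize}
\end{ass}

We set $\tau^-(0)=\inf\{t:X_t=0\}$, $\tau^+(n)=\inf\{t:X_t>n\}$ and $\tau^+(\infty)=\lim_n\tau^+(n)$. A solution satisfies \eqref{sde} up to each $\tau^+(n)$, and equals $\infty$ from time $\tau^+(\infty)$ on. By \cite[Proposition 1]{PP}, as checked in \cite[Proposition 2.1]{MS}, there is a pathwise unique non-negative strong solution. It is a strong Markov process, absorbed at $0$ and $\infty$. Apart from this construction of $X$, we use no result of \cite{MS}.

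Jumps of size zero play no role, so we take $p\equiv0$ if $\pi=0$, and $r\equiv0$ if $\kappa=\delta_1$. This leaves $X$ unchanged. It is implicit in \cite{MS}, where the positivity of $p$ or $r$ is used to produce actual jumps.

The generator of $X$ is
\begin{multline*}
\G F(x)=g(x)F'(x)+\sigma^2(x)F''(x)+p(x)\int\big(F(x+z)-F(x)-zF'(x)\big)\pi(dz)\\
+r(x)\,\E\big[F(\Theta x)-F(x)\big].
\end{multline*}
Let $\mathcal A=\{a>1:\E[\Theta^{1-a}]<\infty\}$. For $a\in(0,1)\cup\mathcal A$ and $x>0$, put
\[
I_a(x)=\int\Big(\frac zx-\frac{(1+z/x)^{1-a}-1}{1-a}\Big)\pi(dz),
\]
\[
L_a(x)=\frac{g(x)}x-a\frac{\sigma^2(x)}{x^2}-p(x)I_a(x),\qquad
M_a(x)=L_a(x)-r(x)\frac{1-\E[\Theta^{1-a}]}{1-a}.
\]
By Taylor's formula, $I_a$ is the function so denoted in \cite{MS}. These functions are locally bounded on $(0,\infty)$, and $M_a(x)\le L_a(x)\le g(x)/x$. For $V(x)=x^{1-a}$, substitution gives
\begin{equation}\label{power}
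\G V=(1-a)M_aV.
\end{equation}
Finally, given $\eta>0$, we write $\ell(y)=\ln y\,(\ln\ln y)^{1+\eta}$ for $y\ge e$.

\section{Absorption in finite time}\label{sec:abs}

The two conditions of \cite{MS} at the origin, Small Noise and Large Noise, read as follows.
\begin{itemize}
\item[\bf(SN0)] For some $a\in\mathcal A$ and some function $f\ge0$, $L_a(x)=f(x)+o(\ln x)$ as $x\to0$.
\item[\bf(LN0)] For some $a\in(0,1)$, $\eta>0$ and $\eps\in(0,e^{-1}]$, $L_a(x)\le-\ell(1/x)$ for all $x\le\eps$.
\end{itemize}
The bound on $\eps$ only ensures that $\ell(1/x)$ is defined. Allowing $a\le0$, here or in (SN$\infty$) below, would add nothing, since $L_a$ and $M_a$ are non-increasing in $a$.

\begin{thm}[{\cite[Theorem 3.3]{MS}}]\label{thm:abs}\
\begin{itemize}
\item[i)] Under {\rm(SN0)}, $\P_x(\tau^-(0)<\infty)=0$ for every $x>0$.
\item[ii)] Under {\rm(LN0)}, $\P_x(\tau^-(0)<\infty)>0$ for every $x<\eps$.
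\item[iii)] Under {\rm(LN0)}, if $\sigma+r>0$ on $(0,\infty)$, then $\P_x(\tau^-(0)<\infty)>0$ for every $x>0$.
\end{itemize}
\end{thm}

In \cite{MS}, point iii) is stated under the stronger assumption $r>0$.

\section{Explosion in finite time}\label{sec:expl}

At infinity the rate $r$ may be unbounded, and the conditions bear on $M_a$.
\begin{itemize}
\item[\bf(SN$\infty$)] For some $a\in(0,1)$ and some function $f\ge0$, $M_a(x)=-f(x)+o(\ln x)$ as $x\to\infty$.
\item[\bf(LN$\infty$)] For some $a\in\mathcal A$, $\eta>0$ and $\eps\in(0,e^{-1}]$, $M_a(x)\ge\ell(x)$ for all $x\ge1/\eps$.
\end{itemize}

\begin{thm}[{\cite[Theorem 4.1]{MS}}]\label{thm:expl}\
\begin{itemize}
\item[i)] Under {\rm(SN$\infty$)}, $\P_x(\tau^+(\infty)<\infty)=0$ for every $x>0$.
\item[ii)] Under {\rm(LN$\infty$)}, $\P_x(\tau^+(\infty)<\infty)>0$ for every $x>1/\eps$.
\item[iii)] Under {\rm(LN$\infty$)}, if $\sigma+p>0$ on $(0,\infty)$, then $\P_x(\tau^+(\infty)<\infty)>0$ for every $x>0$.
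\end{itemize}
\end{thm}

\begin{rem}
The proofs of both theorems remain valid with $O(\ln x)$ in place of $o(\ln x)$. They also allow any positive, continuous, non-decreasing $\ell$ such that $\int^\infty dy/(y\ell(y))<\infty$. This is the integral form of the series condition in \cite[Remark 3.1]{MS}.
\end{rem}

\section{Long time behaviour}\label{sec:long}

In this section we assume, as in \cite{MS}, that $\E|\ln\Theta|<\infty$. We can then define
\[
H(x)=\G\ln(x)=\frac{g(x)}x-\frac{\sigma^2(x)}{x^2}-p(x)\int\Big(\frac zx-\ln\Big(1+\frac zx\Big)\Big)\pi(dz)+r(x)\E[\ln\Theta].
\]
The conditions of Local Slow Growth and Local Fast Growth are the following.
\begin{itemize}
\item[\bf(LSG)] For some $\gamma,x_0>0$, $H(x)\le-\gamma$ for all $x>x_0$.
\item[\bf(LFG)] For some $\gamma,x_1>0$, $H(x)\ge\gamma$ for all $x<x_1$.
\end{itemize}

\begin{thm}[{\cite[Theorem 6.2, second and third points]{MS}}]\label{thm:as}\
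\begin{itemize}
\item[i)] Assume {\rm(SN$\infty$)}, {\rm(LN0)}, {\rm(LSG)}, and $r>0$ on $[\eps,x_0]$. Then $\P_x(\tau^-(0)<\infty)=1$ for every $x\ge0$.
\item[ii)] Assume {\rm(SN0)}, {\rm(LN$\infty$)}, {\rm(LFG)}, and $p>0$ on $[x_1,1/\eps]$. Then $\P_x(\tau^+(\infty)<\infty)=1$ for every $x>0$.
\end{itemize}
\end{thm}

The two intervals may be empty. The absorbing point $x=0$, which \cite{MS} includes in ii), has to be left out.

The first point of \cite[Theorem 6.2]{MS} assumes (SN0), (SN$\infty$), and one of (LSG) and (LFG). It asserts that $X_t$ converges in law to the unique stationary distribution $\nu$, that time averages converge to their $\nu$-means, and that
\begin{equation}\label{identity}
\int\big(g(x)-xr(x)(1-\E[\Theta])\big)\nu(dx)=0.
\end{equation}
Here are three counterexamples. In each of them $p=r=0$, and (SN0) and (SN$\infty$) hold.
\begin{itemize}
\item[$\bullet$] Let $g(x)=x$ and $\sigma=0$. Then (LFG) holds, but $X_t=X_0e^t$ tends to infinity.
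\item[$\bullet$] Let $g(x)=x(1-x)(2-x)(3-x)$ and $\sigma=0$. Then (LSG) and (LFG) hold, but $\delta_1$, $\delta_2$ and $\delta_3$ are all stationary.
\item[$\bullet$] Let $g(x)=2x/(1+x)$ and $\sigma(x)=x$. Then $H(x)=(1-x)/(1+x)$, so (LSG) and (LFG) hold. The speed measure $\nu(dx)=(1+x)^{-2}dx$ is stationary, but the left-hand side of \eqref{identity} equals $1$.
\end{itemize}
We therefore assume both growth conditions and some noise, and we give up \eqref{identity}.

\begin{prop}\label{prop:erg}
Assume {\rm(SN0)}, {\rm(SN$\infty$)}, {\rm(LSG)}, {\rm(LFG)}, and $\sigma>0$ on $(0,\infty)$. Then $X$ has a unique stationary distribution $\nu$ on $(0,\infty)$. Under $\P_x$, for every $x>0$, the law of $X_t$ converges weakly to $\nu$, and $t^{-1}\int_0^tf(X_s)\,ds\to\int f\,d\nu$ almost surely for every bounded measurable $f$.
\end{prop}

We make no claim about convergence in law under (LSG) without (LFG).

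\section{Proofs}\label{sec:proofs}

\subsection{Two inequalities}

By a \emph{test function} we mean a continuous map $F:[0,\infty]\to[0,\infty]$ which is finite and $C^2$ on $(0,\infty)$, is $O(x)$ at infinity, and is such that $\E[F(\Theta x)]$ is locally bounded on $(0,\infty)$. Then $\G F$ is well defined and locally bounded on $(0,\infty)$. The first inequality is Dynkin's.

\begin{lemma}\label{lem:dynkin}
Let $F$ be a test function, $D\subsetneq(0,\infty)$ an open interval, $T=\inf\{t:X_t\notin D\}$ and $x\in D$. If $\G F\le f$ on $D$, with $f$ bounded and measurable, then for every bounded stopping time $S\le T$,
\begin{equation}\label{dynkin}
\E_x[F(X_S)]\le F(x)+\E_x\int_0^Sf(X_s)\,ds.
\end{equation}
In particular, if $\G F\le-c<0$ on $D$, then
\begin{equation}\label{foster}
\E_x[T]\le F(x)/c\qquad\text{and}\qquad\E_x[F(X_T)]\le F(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_n$ be the exit time from $D\cap(1/n,n)$. By It\^o's formula,
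\[
F(X_{t\wedge T_n})-\int_0^{t\wedge T_n}\G F(X_s)\,ds
\]
is a local martingale. (The values of $F$ away from $[1/n,n]$ enter only through the last jump, whose compensator is finite.) It is bounded below on bounded time intervals, so it is a supermartingale. This proves \eqref{dynkin} for $S\wedge T_n$.

Suppose that $T_n<T$ for all $n$ and that $T_*=\lim T_n$ is finite. Then $X_{T_n}$ tends to the unique end point of $D$ in $\{0,\infty\}$. If this point is $\infty$, then $T_*$ is the explosion time. If it is $0$, then $X_{T_*-}=0$, and $X_{T_*}=0$ because there are no jumps from $0$. In every case, therefore, $T_n\uparrow T$ and $X_{S\wedge T_n}\to X_S$ in $[0,\infty]$. Fatou's lemma gives \eqref{dynkin}. For \eqref{foster}, take $S=t\wedge T$ and let $t\to\infty$.
\end{proof}

For the second inequality, let $V(x)=x^{1-a}$ with $a\in(0,1)\cup\mathcal A$. Let $\varphi:\R_+\to\R_+$ be continuous, increasing and concave, and $C^2$ on $(0,\infty)$. As $\varphi\circ V\le C(1+V)$, the function $\varphi\circ V$ is a test function, and
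\begin{equation}\label{concave}
\G(\varphi\circ V)\le\varphi'(V)\,\G V.
\end{equation}
Indeed, for fixed $x$, the function $\varphi\circ V-\varphi'(V(x))V$ has a global maximum at $x$. Each of the four terms of $\G$, applied to this function at $x$, is thus non-positive.

\subsection{Proofs of Sections \ref{sec:abs} and \ref{sec:expl}}

We treat the two boundaries together. In each case $V(x)=x^{1-a}$, where $a$ is given by the condition at hand.

\begin{proof}[Proof of point i) of Theorems \ref{thm:abs} and \ref{thm:expl}]
Let $b>x$, and let $T$ be the exit time from $(0,b)$. We first check that
\begin{equation}\label{small}
\G V\le C_b\,(e+V)\ln(e+V)\qquad\text{on }(0,b).
\end{equation}
Under (SN0), since $r$ is locally bounded, we have $M_a(y)\ge-C(1+\ln^+(1/y))$ on $(0,b)$. As $a>1$, \eqref{small} follows from \eqref{power}. Under (SN$\infty$), we have $M_a(y)\le C(1+\ln y)$ on $[1,\infty)$, while on $(0,1]$, $\G V(y)\le|g(y)|y^{-a}\le Cy^{1-a}(1-\ln y)$ is bounded above. So \eqref{small} holds again, this time with $C_b=C$ independent of $b$.

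By \eqref{concave} and \eqref{small}, $F=\ln\ln(e+V)$ satisfies $\G F\le C_b$ on $(0,b)$. Hence
\[
\E_x[F(X_{t\wedge T})]\le F(x)+C_bt.
\]
Under (SN0), $F(0)=\infty$, so $\P_x(X_{t\wedge T}=0)=0$ for all $t$ and $b$. An absorbed path is bounded, so absorption has probability zero. Under (SN$\infty$), $F$ increases to infinity, and $F(b)\P_x(\tau^+(\infty)\le t)\le F(x)+Ct$. It remains to let $b\to\infty$.
\end{proof}

Point ii) of both theorems is contained in the next lemma.

\begin{lemma}\label{lem:near}
Let $0<\alpha<\eps$. Under {\rm(LN0)}, $\inf_{x\le\alpha}\P_x(\tau^-(0)<\infty)>0$. Under {\rm(LN$\infty$)}, $\inf_{x\ge1/\alpha}\P_x(\tau^+(\infty)<\infty)>0$.
\end{lemma}

\begin{proof}
Put $q=|1-a|$, fix $v_0\in(\alpha^q,\eps^q)$, and let $D=\{x\in(0,\infty):V(x)<v_0\}$. In both cases, $V$ vanishes at the point $\partial\in\{0,\infty\}$ that we want to reach, and \eqref{power} gives
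\[
\G V\le-Vk(V)\quad\text{on }D,\qquad\text{where }k(v)=q\,\ell\big((v\wedge v_0)^{-1/q}\big).
\]
The function $k$ is positive, continuous and non-increasing, and $\int_0^1du/(uk(u))<\infty$ because $\int^\infty dy/(y\ell(y))<\infty$. Define
\[
\varphi(v)=\int_0^\infty\frac{u\wedge v}{u^2k(u)}\,du,\qquad\text{so that}\qquad
\varphi'(v)=\int_v^\infty\frac{du}{u^2k(u)}\ge\frac1{vk(v)}.
\]
Then $\varphi$ is finite, increasing and concave, and \eqref{concave} gives $\G(\varphi\circ V)\le-1$ on $D$. By \eqref{foster}, the exit time $T$ from $D$ is almost surely finite. At that time, either $X_T=\partial$ or $V(X_T)\ge v_0$. Therefore, if $V(x)\le\alpha^q$,
\[
\P_x(X_T\ne\partial)\le\frac{\E_x[\varphi(V(X_T))]}{\varphi(v_0)}\le\frac{\varphi(\alpha^q)}{\varphi(v_0)}<1.\qedhere
\]
\end{proof}

For point iii), the process has to cross a compact interval. We use exponential test functions; compare the irreducibility results of \cite[Section 4]{LYZ}.

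\begin{lemma}\label{lem:cross}
Let $0<\alpha<\beta<\infty$, and let $T$ be the exit time from $(\alpha,\beta)$.
\begin{itemize}
\item[i)] If $\sigma+r>0$ on $[\alpha,\beta]$, then $\inf_{x\le\beta'}\P_x(X_T\le\alpha)>0$ for every $\beta'<\beta$.
\item[ii)] If $\sigma+p>0$ on $[\alpha,\beta]$, then $\inf_{x\ge\alpha'}\P_x(X_T\ge\beta)>0$ for every $\alpha'>\alpha$.
\end{itemize}
In both cases, $\sup_x\E_x[T]<\infty$.
\end{lemma}

\begin{proof}
In case i), let $u(x)=e^{-\lambda x}$. The upward jumps contribute a non-negative term, and $e^y-1\ge y^2/2$ for $y\ge0$, so
\[
\frac{\G u}u(x)\ge\lambda^2\Big(\sigma^2(x)+\frac{r(x)x^2}2\E[(1-\Theta)^2]\Big)-\lambda g(x).
\]
In case ii), fix $z_0>0$, with $\pi((0,z_0])>0$ if $\pi\ne0$. Let $u$ be bounded, non-decreasing and $C^2$, with $u(x)=e^{\lambda x}$ on $[0,\beta+z_0]$. As $e^y-1-y\ge y^2/2$ for $y\ge0$, we have for $x\le\beta$
\[
\frac{\G u}u(x)\ge\lambda^2\Big(\sigma^2(x)+\frac{p(x)}2\int_{(0,z_0]}z^2\pi(dz)\Big)+\lambda\Big(g(x)-p(x)\int_{(z_0,\infty)}z\,\pi(dz)\Big)-r(x).
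\]
In both cases the coefficient of $\lambda^2$ is continuous and positive on $[\alpha,\beta]$. We may thus fix $\lambda$ so large that $\G u\ge u$ on this interval. Applying \eqref{foster} to $F=\|u\|_\infty-u$, we get the bound on $\E_x[T]$, and $u(x)\le\E_x[u(X_T)]$ for $x\in(\alpha,\beta)$. In cases i) and ii) respectively, this yields
\[
u(x)-u(\beta)\le\P_x(X_T\le\alpha)\qquad\text{and}\qquad u(x)-u(\alpha)\le\|u\|_\infty\P_x(X_T\ge\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of point iii) of Theorems \ref{thm:abs} and \ref{thm:expl}]
Choose $\alpha<x\wedge\eps$ and $\beta>x\vee\eps^{-1}$. By Lemma \ref{lem:cross}, $X$ enters $[0,\alpha]$ (respectively $[\beta,\infty)$) with positive probability. We conclude by Lemma \ref{lem:near} and the strong Markov property.
\end{proof}

\subsection{Proofs of Section \ref{sec:long}}

We first show that the growth conditions bring the process back from the opposite boundary. Under (LSG), the logarithm is not a test function, because it is unbounded below. Moreover, the catastrophe which takes $X$ under $x_0$ is biased towards small values of $\Theta$. A further concave transform deals with this undershoot.

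\begin{lemma}\label{lem:return}
Let $x>0$. Under {\rm(LFG)}, $X$ enters $[x_1,\infty)$ $\P_x$-almost surely. Under {\rm(LSG)}, it enters $[0,x_0]$ $\P_x$-almost surely.
\end{lemma}

\begin{proof}
Assume (LFG), and let $F(x)=\ln(K+x)-\ln x$. Since $\ln(K+\cdot)$ is concave and increasing, $\G F\le|g|/K-H\le-\gamma/2$ on $(0,x_1)$ for $K$ large. By \eqref{foster}, $X$ leaves $(0,x_1)$, and it does not do so at $0$ because $F(0)=\infty$.

Assume now (LSG), and put $\xi=-\ln\Theta$. We claim that there is a smooth, concave, increasing function $\psi$ on $\R_+$, with $\psi(0)=0$ and $\psi(\infty)=\infty$, such that
\begin{equation}\label{psi}
\psi'(y)\,\E[\xi;\xi>y]\le\P(\xi>y),\qquad y\ge0.
\end{equation}
If $\xi$ is bounded by $m>0$, take $\psi(y)=y/m$. Otherwise, $w(y)=1/\E[\xi\mid\xi>y]$ is positive and non-increasing. It is not integrable, since for every $y>0$
\[
\int_y^\infty w(s)\,ds\ge\frac{y\,\P(\xi>2y)+\int_{2y}^\infty\P(\xi>s)\,ds}{\E[\xi;\xi>2y]}
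=\frac{\E[\xi-y;\xi>2y]}{\E[\xi;\xi>2y]}\ge\frac12.
\]
We then take for $\psi'(y)$ the average of $w(y+\cdot)$ against a smooth density supported in $(0,1)$.

Let $F(x)=\chi(x)\big(1+\psi(\ln(2x/x_0))\big)$, where $\chi$ is smooth and non-decreasing, with $\chi=0$ on $[0,x_0/2]$ and $\chi=1$ on $[x_0,\infty)$. Fix $x>x_0$ and put $y=\ln(2x/x_0)$. The function
\[
x'\mapsto F(x')-F(x)-\psi'(y)\ln(x'/x)
\]
vanishes at $x$, and is non-positive on $[x_0/2,\infty)$ by concavity. At $x'=\Theta x<x_0/2$, that is when $\xi>y$, it is at most $\psi'(y)\xi-1$. Applying $\G$ at $x$ and using \eqref{psi}, we obtain
\[
\G F(x)\le\psi'(y)H(x)+r(x)\,\E\big[\psi'(y)\xi-1;\xi>y\big]\le-\gamma\psi'(y).
\]
So \eqref{foster} applies on $(x_0,b)$ for every finite $b>x$. The process leaves this interval almost surely, and leaves it upwards with probability at most $F(x)/F(b)$. This bound tends to $0$ as $b\to\infty$.
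\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
For i), let $A=\{\tau^-(0)<\infty\}$ and $h(x)=\P_x(A)$. We first show that $\inf_{[0,x_0]}h>0$. If $x_0<\eps$, this is Lemma \ref{lem:near}. Otherwise, by continuity, $r>0$ on some $[\alpha,\beta]$ with $\alpha<\eps\le x_0<\beta$, and we combine Lemmas \ref{lem:cross} and \ref{lem:near}. Lemma \ref{lem:return} and the strong Markov property now give $c:=\inf_{[0,\infty)}h>0$. By Theorem \ref{thm:expl}, $X$ does not explode, so $\P_x(A\mid\mathcal F_n)=h(X_n)\ge c$ for all $n$. By L\'evy's zero-one law, the left-hand side converges almost surely to $\mathbf 1_A$. Hence $\P_x(A)=1$.

For ii), let $A=\{\tau^+(\infty)<\infty\}$ and define $h$ accordingly. Either $x_1>1/\eps$, or $p>0$ on some $[\alpha,\beta]$ with $\alpha<x_1\le1/\eps<\beta$. The same three lemmas give $\inf_{[x_1,\infty]}h>0$, and then $\inf_{(0,\infty]}h>0$. By Theorem \ref{thm:abs}, $X$ never reaches $0$, and we conclude as before.
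\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:erg}}

By Theorems \ref{thm:abs} and \ref{thm:expl}, $X$ stays in $(0,\infty)$. We may take the same $\gamma$ in (LSG) and (LFG). We show that $X$ regenerates at a point, with cycles of finite mean.

\medskip
\emph{A drift inequality.} Let $F$ be a test function equal to $|\ln x|$ outside $[1/2,2]$. As $x\to0$,
\[
\G F(x)=-H(x)+p(x)\int(F+\ln)(x+z)\,\pi(dz)=-H(x)+O(p(x)),
\]
and $p(x)\to0$. Next, take $a'\in\mathcal A$, which is non-empty by (SN0). We have $(F-\ln)(y)\le Cy^{1-a'}$ for all $y>0$, so that for $x>2$
\[
\G F(x)=H(x)+r(x)\E[(F-\ln)(\Theta x)]\le H(x)+Cr(x)x^{1-a'}.
\]
With $a$ as in (SN$\infty$), a term-by-term comparison gives
\[
M_a-H\ge r\,\E\Big[\frac{\Theta^{1-a}-1}{1-a}-\ln\Theta\Big].
\]
The expectation is positive unless $\kappa=\delta_1$, in which case $r\equiv0$. Thus $r(x)\le C(\ln x-H(x))$ for large $x$, and $\G F\le(1-o(1))H+o(1)$ at infinity. Altogether, for some compact interval $J=[\alpha,\beta]\subset(0,\infty)$,
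\begin{equation}\label{drift}
\G F\le-\gamma/2+C\mathbf 1_J\qquad\text{on }(0,\infty).
\end{equation}

\medskip
\emph{Hitting a point.} Fix $x_*\in(0,\alpha)$, and let $R$ be the hitting time of $x_*$. Let $X^0$ solve \eqref{sde} with $r=0$. By Lemma \ref{lem:cross} and Markov's inequality, there is $t_0$ such that $X^0$ leaves $(x_*,2\beta)$ downwards before time $t_0$, with a probability bounded below over starting points in $J$. Having no negative jumps, it then hits $x_*$. Independently, with positive probability, $N$ has no atom in $[0,t_0]\times[0,\max_{[0,2\beta]}r]\times[0,1]$. When both events occur, $X=X^0$ up to this exit. Hence $\delta:=\inf_{x\in J}\P_x(R\le t_0)>0$.

By the strong Markov property, the expected time spent in $J$ before $R$ is at most $t_0/\delta$, from any starting point. We apply \eqref{dynkin} and \eqref{drift} with $D=(0,b)$ and $S=t\wedge R\wedge T$, and let $b,t\to\infty$. This gives
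\begin{equation}\label{hit}
\E_x[R]\le C(1+F(x)),\qquad x>0.
\end{equation}

\medskip
\emph{Regeneration.} Start from $x_*$, let $U$ be uniform on $(0,1)$ and independent of $X$, and put $R'=\inf\{t\ge U:X_t=x_*\}$. By \eqref{dynkin} and \eqref{drift}, $\E_{x_*}[F(X_U)]<\infty$, so $\E_{x_*}[R']<\infty$ by \eqref{hit}. Iterating with independent copies of $U$, we see that under every $\P_x$ the process is regenerative, with delay $R$ and cycle lengths distributed as $R'$.

The law of $R'$ is non-lattice. Indeed, as $t\to0$, the probability of a catastrophe before time $2t$ tends to $0$, and the drift and jump terms of \eqref{sde} are $o(\sqrt t)$ in probability. (The jumps smaller than $z_0$ have, after localisation, variance at most $Ct\int_{(0,z_0)}z^2\pi(dz)$, and $z_0$ is arbitrary.) So $t^{-1/2}(X_t-x_*,X_{2t}-x_*)$ converges in law to $\sqrt2\sigma(x_*)(B_1,B_2)$. For small $t$, with positive probability, $X_t>x_*>X_{2t}$ with no catastrophe in between, and then $X$ visits $x_*$ during $[t,2t]$. Hence $\P_{x_*}(0<R'\le2t)>0$ for every small $t$.

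We now use the limit theorems for regenerative processes \cite[Theorems VI.1.2 and VI.3.1]{As}. Consider a right-continuous regenerative process in a metric space, with finite delay and a non-lattice cycle length of finite mean. It converges in law to the normalised mean occupation measure $\nu$ of a cycle, and the time averages of any bounded measurable $f$ converge almost surely to $\int f\,d\nu$. Let $(P_t)$ be the semigroup of $X$. Applying the last statement to $f$ and to $P_tf$, and taking expectations, we get $\nu P_t=\nu$. Finally, since $X_t$ converges in law to $\nu$ from every $x>0$, there is no other stationary distribution on $(0,\infty)$. \qed

\end{document}
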